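\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pn}{p\text{-new}}

\title{Nonvanishing of quadratic twists in level $dp^2$ for primes $p$ smaller than $D^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d$ be squarefree and $\chi$ a primitive real character of conductor $D$. We evaluate the weighted first moment of $L(f\otimes\chi,1)$ over the newforms of level $dp^2$ with prescribed Atkin--Lehner signs, for all primes $p\gg D^{22/89+\eps}$. Le Fourn had treated five values of $d$, for $p\gg D^{1/4+\eps}$. For $d$ prime and $\chi$ even, we also show that a newform fixed by $w_{p^2}$ with $L(f\otimes\chi,1)\neq0$ exists for all but $O_d((\log 2D)^2)$ primes $p$. Both results provide rank zero quotients of twisted modular jacobians.
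\end{abstract}

\section{Introduction}

Fix a squarefree integer $d\ge1$. Let $\chi$ be a primitive real character of conductor $D\ge 1$ prime to $d$, and let $p\nmid dD$ be a prime. Choose signs $\eta=(\eta_\ell)_{\ell\mid dp}$ with $\prod_\ell\eta_\ell=-\chi(-d)$; for the other choices, all the central values below vanish. Let $d_+$ be the product of the primes $\ell\mid d$ with $\eta_\ell=\chi(\ell)$. Our two main results are as follows (see section \ref{secnot} for the notations).

\begin{thm}\label{thm1}
Let $\mathcal B$ be an orthonormal basis of the subspace of $S_2(\Gamma_0(dp^2))^{\rm new}$ on which $w_{p^2}=\eta_p$ and $w_\ell=\eta_\ell$ for $\ell\mid d$. Then
\[
\sum_{f\in\mathcal B}\ov{a_1(f)}L(f\otimes\chi,1)=\frac{4\pi}{2^{\omega(d)}}\Big(1-\frac1{p-\eta_p}\Big)\prod_{\ell\mid d_+}\frac{\ell-1}{\ell+1}+E,
\]
where $E\ll_d\sqrt D\,\log(Dp)^{2+\omega(d_+)}/p^2$ and, for every $\eps>0$,
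\[
E\ll_{d,\eps}(Dp)^\eps\big(\Delta^{1/4}+\Delta^{1/2}\big),\qquad \Delta=D/p^{4+1/22}.
\]
In particular, the sum is nonzero for $p\ge C(d,\eps)D^{22/89+\eps}$.
\end{thm}

\begin{thm}\label{thm2}
Let $d$ be prime and $\chi$ even. Call a prime $p\nmid dD$ \emph{exceptional} if $L(f\otimes\chi,1)=0$ for every newform $f$ of level $dp^2$ fixed by $w_{p^2}$. Then
\[
\sum_{p\ {\rm exceptional}}\log p\ll_d(\log 2D)^2 .
\]
In particular, some prime $p\ll_d(\log 2D)^2$ not dividing $dD$ is not exceptional.
\end{thm}

\begin{rem}
$(a)$ Le Fourn \cite[Theorem 1]{LF} considers $d\in\{2,3,5,7,13\}$, $\chi$ even and $\eta_p=1$, so that $d_+=1$. His error term is $\sqrt D(1+\log D)^3(\log p)^2/p^2$. The case $d=1$ goes back to Ellenberg \cite{E04,E05} and is made explicit in \cite{LF16}. Prescribed signs for untwisted values are studied in \cite{HKL}. To our knowledge, the exponent $1/4$ had not been lowered for any $d$, and the number of exceptional primes had only been bounded through their size.

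$(b)$ The main term is stated as $2\pi$ in \cite{LF}. The additional factor $1-1/(p-1)$ follows from Lemma 7 there, and it must be kept when $D$ is small compared with $p^2$.

$(c)$ One would like to know that no prime $p\ge p_0(d)$, or at least no prime $p\gg D^\eps$, is exceptional. We do not prove this: our results leave $O_d((\log 2D)^2)$ possible exceptions, all $\ll D^{22/89+\eps}$. The asymptotic formula is not likely to reach that range soon. Since the central values are nonnegative \cite{Guo}, its validity for $p\asymp D^\theta$ gives $L(f\otimes\chi,1)\ll p^{2+\eps}$, which beats the Weyl exponent if $\theta<1/5$.
\end{rem}

The exponent $1/4$ is what one gets by bounding trivially certain sums of the fractions $e(D\,\ov{p^2a}/b)$. At the threshold, $a$ and $b$ may both have size $p$. The bounds of \cite{DFI,BC,DRZ,Pa} concern integer numerators of restricted size, and here the fixed factor $p^2$ (compare \cite{Wr}) is as large as $ab$. We therefore need an estimate in which the numerator is unrestricted.

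\begin{prop}\label{propK}
Let $A,B\ge1$ and $|\alpha_a|,|\beta_b|\le1$. For each $b$, let $\lambda_b$ be any integer prime to $b$. Put
\[
\mathcal K=\sum_{a\sim A,\ b\sim B,\ (a,b)=1}\alpha_a\beta_b\,e(\lambda_b\bar a/b).
\]
Then, for every $K\ge1$,
\[
(a)\quad \mathcal K\ll(AB)^{1+\eps}\Big(\frac1B+\frac BA\Big)^{1/2},\qquad
(b)\quad \mathcal K\ll(AB)^{1+\eps}\Big(\frac{B^2}{KA^2}+\frac{K^3}{\min(A,B)}\Big)^{1/8}.
\]
\end{prop}

Part $(a)$ is classical. Part $(b)$ saves $A^{1/32}$ when $A=B$. The use of congruences $ka\equiv k'a'\bmod b$ in its proof is inspired by the amplification of Duke, Friedlander and Iwaniec \cite{DFI}.

We turn to the arithmetic application. Following \cite{LF}, let $J(d,p)$ be the largest quotient of $J_0(dp^2)^{\pn}$ on which $w_{p^2}=1$. Let $J'(d,p)$ be the jacobian of the modular curve with Borel structure at $d$ and normaliser of nonsplit Cartan structure at $p$. For $\chi$ even and nontrivial, $J(d,p,\chi)$ and $J'(d,p,\chi)$ denote their twists by $\Q(\sqrt D)/\Q$ through the automorphism $\chi(d)w_d$.

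\begin{cor}\label{cor}
Let $d>1$ be squarefree and $p\nmid dD$. Both $J(d,p,\chi)$ and $J'(d,p,\chi)$ have a nonzero quotient with finitely many rational points when $p\ge C(d,\eps)D^{22/89+\eps}$. If $d$ is prime, the same holds for all but $O_d((\log D)^2)$ primes $p$.
\end{cor}

After the notations, section \ref{secexact} gives an exact formula for the moment over all forms, and section \ref{secnew} removes the oldforms. Section \ref{secsums} contains the exponential sum estimates, which are assembled in section \ref{secfinal} to prove Theorem \ref{thm1}. Theorem \ref{thm2} rests on congruences instead; it is proved in section \ref{secexc}, together with the corollary.

\section{Notations}\label{secnot}

\begin{itemize}
\item We write $e(x)=e^{2\pi ix}$, and $a\sim A$ for $A<a\le2A$. In a fraction, $\bar x$ is an inverse modulo the denominator. The numbers of divisors and of prime divisors of $n$ are $\tau(n)$ and $\omega(n)$, and $n\mid r^\infty$ means that every prime factor of $n$ divides $r$. Implied constants may depend on $d$ and $\eps$. We put
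\[
X=Dp,\qquad P=p^{1/44}.
\]
\item The Petersson product in level $N$ is $\int_{\Gamma_0(N)\backslash\mathcal H}\bar fg\,dx\,dy$. For linear forms $\lambda,\mu$ and a subspace $U$ of $S_2(\Gamma_0(N))$, we let $(\lambda,\mu)_N^U$ be the sum of $\ov{\lambda(f)}\mu(f)$ over an orthonormal basis of $U$. Superscripts such as $\eta$ or $\pn$ describe $U$. We use the forms $a_m$ (Fourier coefficient) and $L_\chi(f)=L(f\otimes\chi,1)$.
\item We put $V_\delta f(z)=\delta f(\delta z)$, so that $L_\chi(V_\delta f)=\chi(\delta)L_\chi(f)$.
\end{itemize}

From now on, $N=d'M$ with $d'\mid d$ and $M\in\{p,p^2\}$. Lemma 6 and Proposition 3 of \cite{LF} state that, for $y>0$ and $Q\mid d'$,
\begin{align}
L_\chi&=\sum_{n\ge1}\frac{\chi(n)}n\Big(e^{-2\pi ny}a_n-\chi(-N)e^{-2\pi n/(yD^2N)}\,a_n\circ w_N\Big),\label{afe}\\
\frac{(a_m,a_n\circ w_Q)_N}{4\pi\sqrt{mn}}&=\delta_{Q=1}\delta_{m=n}-2\pi\sum_{\substack{(N/Q)\mid c\\(c,Q)=1}}\frac{S(m,n\bar Q;c)}{c\sqrt Q}J_1\Big(\frac{4\pi\sqrt{mn}}{c\sqrt Q}\Big).\label{pet}
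\end{align}
Weil's bound and $|J_1(t)|\le|t|$ give $(a_n,a_n)_N\ll n^{5/2}$. Taking $y=1/(D\sqrt N)$, we deduce that $(L_\chi,L_\chi)_N\ll X^{5/2}$ and $L_\chi\circ w_N=-\chi(-N)L_\chi$.

Write $\eta_Q=\prod_{\ell\mid Q}\eta_\ell$. In the projector onto the $\eta$-eigenspace, we can pair $w_Q$ with $w_{N/Q}$. This gives
\begin{equation}\label{proj}
(a_m,L_\chi)_N^\eta=2^{-\omega(d')}\sum_{Q\mid d'}\eta_Q\,(a_m,L_\chi\circ w_Q)_N\qquad\text{if }\eta_N=-\chi(-N).
\end{equation}

\section{An exact formula for the first moment}\label{secexact}

Fix $Q\mid d'$ and $m\mid d^\infty$ with $m\le X^{20}$. Let $y=X^{-3}$, and let $\mathfrak g$ be the Gauss sum of $\chi$, so that $|\mathfrak g|=\sqrt D$.

\begin{lem}\label{lemexact}
With $c\le X^{200}$ running over the moduli in \eqref{pet}, and $|b|\le X^{1000}$, we have
\[
(a_m,L_\chi\circ w_Q)_N=4\pi\chi(m)\delta_{Q=1}-\frac{4\pi}{\mathfrak g}\sum_{b,c}H(b,c)\,w+O\Big(\frac m{Mp}\Big),
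\]
where
\[
H(b,c)=\sum_{\substack{u\bmod D,\ x\in(\Z/c\Z)^*\\ uc+xD\equiv b\bmod cD}}\chi(u)\,e\Big(\frac{m\ov{Qx}}c\Big),\qquad w=1-e\Big(\frac{-mD}{Qc(b+icDy)}\Big).
\]
\end{lem}

\begin{proof}
Insert \eqref{pet} in \eqref{afe}. The second half of \eqref{afe} is negligible, and so are the terms $c>X^{200}$, by Weil's bound. The diagonal gives the main term up to $O(my)$. With $\kappa=m/(Qc^2)$, the modulus $c$ contributes
\[
-\frac{8\pi^2}{\mathfrak g}\sum_{u,x}\chi(u)e\Big(\frac{m\ov{Qx}}c\Big)\sum_{n\ge1}\sqrt{\frac\kappa n}\,J_1(4\pi\sqrt{\kappa n})\,e\Big(n\Big(\frac uD+\frac xc+iy\Big)\Big).
\]
Integrating the power series of $J_1$ term by term, we get for $\operatorname{Im}z>0$
\[
\int_0^\infty\sqrt{\kappa/t}\,J_1(4\pi\sqrt{\kappa t})\,e(tz)\,dt=\frac{1-e(-\kappa/z)}{2\pi}.
\]
The integrand has bounded variation, so Poisson summation applies, with symmetric partial sums and half weight at $n=0$. It produces the sum over $b$. The tail $|b|>JcD$ is $O((\kappa+\kappa^2)/J)$ for each $(u,x)$, which justifies the truncation.

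The terms $n=0$ cancel if $D>1$. If $D=1$, they give Ramanujan sums, and contribute $\ll\sum_cm(m,c)c^{-2}\ll m/M^2$.
\end{proof}

Since $p\mid c$, we have $H(b,c)=0$ unless $p\nmid b$; in particular $b\ne0$. Write $b=b_0b_1$ and $c=c_0c_1$, where $b_0,c_0\mid(dD)^\infty$, and $b_1,c_1$ are positive and prime to $dD$. Put $R=Qb_0c_0$ and $g=(c_0,D)=(c,D)$.

\begin{lem}\label{lemH}
We have $H(b,c)=0$ unless $g\mid b_0$ and $(b_1,c_1)=1$. In that case
\[
H(b,c)=\chi(b_1c_1)\,h(b_1c_1)\,e\big(mD\,\ov{Rb_1}/c_1\big),
\]
where $h$ is a function on $(\Z/c_0\Z)^*$ which does not depend on $b_1,c_1$, and $|h|\le g$.
\end{lem}

\begin{proof}
Modulo $c_1$, the congruence reads $xD\equiv b$; this gives the exponential. Modulo $c_0D$, substitute $ub_1\bar c_1$ for $u$ and $xb_1$ for $x$. We obtain the formula with
\[
h(n)=\sum_{uc_0+xD\equiv b_0\bmod c_0D}\chi(u)\,e(m\ov{Qxn}/c_0).
\]
The homomorphism $(u,x)\mapsto uc_0+xD$ from $\Z/D\times\Z/c_0$ to $\Z/c_0D$ has image $g\Z/c_0D$ and kernel of order $g$.
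\end{proof}

We have $w=1-e(-\xi/(1+i\sigma))$, where $\xi=mD/(Qbc)$ and $\sigma=cDy/b$ have the same sign. The exponential has modulus $\exp(-2\pi\xi\sigma/(1+\sigma^2))$, and this decay absorbs the factor produced by $\sigma\partial_\sigma$. Hence
\begin{equation}\label{weight}
(\xi\partial_\xi)^j(\sigma\partial_\sigma)^kw\ll\min(1,|\xi|)\,(1+|\xi|)^j\qquad(j,k\in\{0,1\}).
\end{equation}
The same bounds hold for $e(\xi)w$.

\section{Removing the oldforms}\label{secnew}

We use the theory of \cite{AL} freely. Let $\chi^-$ be the completely multiplicative function equal to $-\chi(\ell)$ at each prime $\ell$.

\begin{lem}\label{lemnew}
$(a)$ We have
\[
(a_1,L_\chi)^{\eta,{\rm new}}_{dp^2}=\sum_{\delta\mid d_+}\frac{\mu(\delta)}\delta\sum_{m\mid\delta^\infty}\frac{\chi^-(m)}m\,(a_m,L_\chi)^{\eta,\pn}_{dp^2/\delta}.
\]
$(b)$ Let $d'\mid d$ and $(m,d'p)=1$. Let $\eta'$ be $\eta$ with $\eta_p$ replaced by $\chi(p)\eta_p$. Then
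\[
(a_m,L_\chi)^{\eta,\pn}_{d'p^2}=(a_m,L_\chi)^\eta_{d'p^2}-\frac1{p-\eta_p}(a_m,L_\chi)^{\eta'}_{d'p}+O\Big(\frac{mD^{2/5}}{p^2}\Big).
\]
\end{lem}

\begin{proof}
$(a)$ Let $U(N,r)$ be the space of forms of level $N$ and signs $\eta$ which are new at $p$ and at the primes dividing $r$. Let $\ell\mid d'$ be a prime with $\ell\nmid rm$. The orthogonal complement of $U(N,r\ell)$ in $U(N,r)$ consists of the forms $f+\eta_\ell V_\ell f$ with $f\in U(N/\ell,r)$.

Let $f$ run through an orthonormal basis with $T_\ell f=tf$. The forms $f+\eta_\ell V_\ell f$ are then orthogonal, of squared norm $2(\ell+1+\eta_\ell t)$. The value of $L_\chi$ on them is $(1+\eta_\ell\chi(\ell))L_\chi(f)$, which is zero unless $\ell\mid d_+$. If $\ell\mid d_+$, the Hecke relations give
\[
\frac{a_m(f)}{\ell+1+\chi(\ell)t}=\frac1\ell\sum_{j\ge0}\frac{\chi^-(\ell^j)}{\ell^j}a_{m\ell^j}(f),
\]
and the complement contributes $\sum_j\chi^-(\ell^j)\ell^{-j-1}(a_{m\ell^j},L_\chi)^{U(N/\ell,r)}_{N/\ell}$. Apply this to each prime dividing $d$ in turn.

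$(b)$ First let $f$ be a $p$-new form of level $d'p$ and norm $1$, with $w_pf=sf$. As computed in \cite[\S4]{LF}, in level $d'p^2$ the forms $f$ and $V_pf$ have squared norm $p$ and scalar product $-s$, and $w_{p^2}f=sV_pf$. So the $\eta_p$-eigenvector is $f+\eta_psV_pf$, of squared norm $2(p-\eta_p)$. The value of $L_\chi$ on it is $(1+\eta_ps\chi(p))L_\chi(f)$. Together, these forms contribute $(p-\eta_p)^{-1}(a_m,L_\chi)^{\eta',\pn}_{d'p}$.

Next let $f$ run through a fixed orthonormal eigenbasis of level $d'$, with $T_pf=tf$ and $|t|\le2\sqrt p$. We have $a_m(f)\ll m$, and $L_\chi(f)\ll D^{3/8+\eps}\ll D^{2/5}$ by \cite[Theorem 2]{BH}. In level $d'p^2$, the Gram matrix of $f,V_pf,V_{p^2}f$ has diagonal entries $p(p+1)$, and its other entries are $pt$ and $t^2-p-1$. Its eigenvalues are therefore $\gg p^2$; for the finitely many small $p$, this is just positive definiteness. By Cauchy--Schwarz, these forms contribute $O(mD^{2/5}/p^2)$.

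In level $d'p$, the Gram matrix of $f,V_pf$ has eigenvalues $p+1\pm t\gg p$. So dropping the condition ``$p$-new'' in that level costs $O(mD^{2/5}/p)$.
\end{proof}

\section{Estimates for exponential sums}\label{secsums}

We need one consequence of the Riemann hypothesis over finite fields \cite{De}. If $\ell$ is prime and $\varphi\in\mathbb F_\ell(t)$ is nonconstant of degree at most $4$, then
\begin{equation}\label{katz}
\sum_{t\in\mathbb F_\ell,\ \varphi(t)\neq0,\infty}S(\varphi(t),1;\ell)\ll\ell .
\end{equation}
Indeed, for odd $\ell$ the rank two Kloosterman sheaf has geometric monodromy group ${\rm SL}_2$ \cite[Chapter 11]{Ka}. This group is connected, so the pullback by $\varphi$ is geometrically irreducible, and its conductor is bounded.

\begin{proof}[Proof of Proposition \ref{propK}]
Let $F_q(a)=e(\lambda_q\bar a/q)$ if $a\sim A$ and $(a,q)=1$, and $F_q(a)=0$ otherwise. By Cauchy--Schwarz,
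\begin{equation}\label{cs}
|\mathcal K|^2\ll A\sum_{q,b\sim B}|\Sigma(q,b)|,\qquad\Sigma(q,b)=\sum_{(a,b)=1}F_q(a)\,e(-\lambda_b\bar a/b).
\end{equation}

$(a)$ The reduced denominator of $\lambda_q/q-\lambda_b/b$ is at least $qb/(q,b)^2$. Completion and Weil's bound give $\Sigma(q,b)\ll B^{1+\eps}+A(q,b)^2/B^2$. It remains to use $\sum_{q,b\sim B}(q,b)^2\ll B^3$.

$(b)$ Let $\delta$ be the quantity in brackets. We may assume $\delta\le1$, so that $B\le KA$ and $K\le A$. Fix $q$. Below, $k$ and $k_j$ run over the integers in $[1,K]$ prime to $q$.

\emph{Step 1: eliminating $\lambda_b$.} Put
\[
T(x,\theta)=\sum_ke(k\theta)\sum_{ka\equiv x\bmod b}F_q(a).
\]
Then
\[
\sum_{x\in(\Z/b\Z)^*}T(x,-\lambda_b\bar x/b)=\#\{k:(k,b)=1\}\cdot\Sigma(q,b),
\]
and this cardinality is $\gg KB^{-\eps}$. As $T^2$ has at most $2K$ frequencies, $\sup_\theta|T|^4\le2K\int_0^1|T|^4d\theta$. We apply H\"older's inequality and extend the sum to all $x\bmod b$. This gives $\sum_b|\Sigma(q,b)|^4\ll B^{3+\eps}K^{-3}\mathcal N$, where
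\[
\mathcal N=\sum_{b\sim B}\ \sum_{k_1+k_2=k_3+k_4}\ \sum_{k_1a_1\equiv\dots\equiv k_4a_4\bmod b}F_q(a_1)F_q(a_2)\ov{F_q(a_3)F_q(a_4)}.
\]
Write $n_j=k_ja_j\le2KA$. If each $n_j$ equals another one, they take at most two values $n,n'$, and $b\mid n-n'$. By the divisor bound, there are $\ll(AB)^\eps(K^2A^2+KAB)\ll(AB)^\eps K^2A^2$ such terms.

\emph{Step 2: completion.} For the other terms, let $i$ be the least index such that $n_i$ differs from the other three. Write $n_j=n_i+y_jb$. Then $y_i=0$, and $0<|y_j|\le2KA/B$ for $j\ne i$. Fix $i$, the $k_j$ and the $y_j$. We have to sum $\Psi(k_ia,b)$ over $a\sim A$ and $b\sim B$, where
\[
\Psi(n,b)=e\Big(\frac{\lambda_q}q\sum_j\pm k_j\,\ov{(n+y_jb)}\Big).
\]
Here the signs are $+,+,-,-$, and $\Psi=0$ if an inverse does not exist.

There are three side conditions, namely that $k_ia+y_jb$ lie in the progression $\{k_ja':a'\sim A\}$. Fourier inversion removes each of them at a cost $O(\log2A)$, leaving a linear phase in $(a,b)$. Completing both variables modulo $q$, we bound the sum by $(AB)^\eps(1+A/B)\max|\widehat\Psi|$, where
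\[
\widehat\Psi(h_1,h_2)=\sum_{n,b\bmod q}\Psi(n,b)\,e\Big(\frac{h_1n+h_2b}q\Big).
\]

\emph{Step 3: the complete sum.} It factors over the prime powers dividing $q$. Let $\ell$ be a prime dividing $q$ exactly, with $\ell\nmid\prod_{j\ne i}y_j$. Substitute $b=tn$. Up to multiplying $\lambda_q,h_1,h_2$ by a unit, the local factor is
\[
\sum_tS(\lambda_q\varphi(t),h_1+h_2t;\ell),\qquad\varphi(t)=\sum_j\frac{\pm k_j}{1+y_jt}.
\]
We have $\varphi(0)=0$ and $\varphi(\infty)=\pm k_i\neq0$. If $h_1=h_2=0$ in $\mathbb F_\ell$, all but $O(1)$ terms equal $-1$. Otherwise $\varphi(t)(h_1+h_2t)$ is nonconstant, and \eqref{katz} applies. In both cases the local factor is $O(\ell)$. We bound the other factors trivially and get
\[
\widehat\Psi\ll q^{1+\eps}q^\sharp\prod_{j\ne i}(y_j,q),
\]
where $q^\sharp$ is the powerful part of $q$.

Summing over the $k_j$ and $y_j$, we obtain
\[
\mathcal N\ll(AB)^\eps q^\sharp\big(K^2A^2+K^6A^3B^{-2}(1+A/B)\big).
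\]
Hence $\sum_b|\Sigma(q,b)|\ll(AB)^{1+\eps}(q^\sharp\delta)^{1/4}$. Since $\sum_{q\sim B}(q^\sharp)^{1/4}\ll B$, the result follows from \eqref{cs}.
\end{proof}

When $B$ is much larger than $A$, we exploit the modulus $M$ instead. We use the $q$-analogue of van der Corput's method, and a bound for sums of reciprocals in the manner of \cite{CG,BG}.

\begin{lem}\label{lemvdc}
Let $p$ be large, $p\nmid\vartheta$, $1\le A\le B$ and $AB\ge P^{85}$. Let $|\beta_b|\le1$, and let $\phi_a$ be functions of period $a$ bounded by $1$. Then
\[
\mathcal C=\sum_{a\sim A,\ b\sim B,\ p\nmid ab}\phi_a(b)\beta_b\,e\Big(\frac{\vartheta\,\ov{ab}}M\Big)\ll p^\eps AB\Big(\frac1A+\frac AB+\frac1{P^2}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $f$ be supported on $b\sim B$, let $|\phi|\le1$ have period $a$, and let $T\ge1$ be an integer with $aT\le2B$. Shifting by multiples of $a$ and applying Cauchy--Schwarz gives
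\begin{equation}\label{vdc}
\Big|\sum_b\phi(b)f(b)\Big|^2\ll\frac BT\sum_{|t|<T}\Big(1-\frac{|t|}T\Big)\sum_bf(b)\ov{f(b+at)}.
\end{equation}

\emph{Case $A<P^{28}$.} Then $B>P^{57}$. Apply Cauchy--Schwarz in $b$. The diagonal $a=a'$ gives the term $1/A$. For $a\neq a'$, the number $\lambda=\vartheta(\bar a-\bar a')$ is a unit modulo $p$. It suffices to show that
\[
\Sigma=\sum_{b\sim B,\ p\nmid b}\phi_a(b)\ov{\phi_{a'}(b)}\,e(\lambda\bar b/M)\ll BP^{-2}.
\]
Apply \eqref{vdc} with $T=\lfloor P^8\rfloor$, first for $a$ and then for $a'$. We get
\[
\frac{|\Sigma|^4}{B^4}\ll\frac1T+\frac1B\max\Big|\sum_{b\in I}e\Big(\frac{\lambda\varphi(b)}M\Big)\Big|,\qquad\varphi(x)=\frac1x-\frac1{x+h}-\frac1{x+h'}+\frac1{x+h+h'}.
\]
The maximum is over intervals $I\subset(B,2B]$ and shifts $0<h,h'\le2P^{36}$, and the poles modulo $p$ are omitted. The function $\varphi$ has a simple pole at $0$ modulo $p$. So the complete sums of $e((\lambda\varphi(x)+jx)/M)$ are $O(M^{1/2})$. For $M=p$ this is Weil's bound. For $M=p^2$, only the $O(1)$ classes $x\bmod p$ with $\lambda\varphi'(x)+j\equiv0$ contribute. By completion, the sum over $I$ is $\ll BM^{-1/2}+M^{1/2}\log p\ll BP^{-8}$, as required.

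\emph{Case $A\ge P^{28}$.} Put $H=\lfloor P^{26}\rfloor$. For an interval $I$ of $H$ integers, let $\mathcal E(I)$ count the solutions of $\bar n_1+\bar n_2\equiv\bar n_3+\bar n_4\bmod M$ with $n_j\in I$. We claim that
\begin{equation}\label{energy}
\mathcal E(I)\ll p^\eps(H^2+H^{7/2}M^{-1/2}).
\end{equation}
At most $H$ pairs have $p\mid\bar n_1+\bar n_2$, and they contribute at most $H^2$. For a unit $\lambda$, the congruence $\bar n_1+\bar n_2\equiv\bar\lambda$ reads $(n_1-\lambda)(n_2-\lambda)\equiv\lambda^2$. Write $n_j-\lambda=x_j+s$ with $1\le x_j\le H$. By Dirichlet's theorem, $us\equiv v\bmod M$ for some $1\le u\le\sqrt{M/H}<p$ and $|v|\le\sqrt{MH}$. The integer $k=ux_1x_2+v(x_1+x_2)$ lies in a fixed class modulo $M$, and $|k|\le3H^{3/2}M^{1/2}$. For each $k$, the integer $(ux_1+v)(ux_2+v)=uk+v^2$ is prime to $p$, hence nonzero, so there are $O(p^\eps)$ pairs $(x_1,x_2)$. Each $\lambda$ thus has $\ll p^\eps(1+H^{3/2}M^{-1/2})$ representations, and \eqref{energy} follows.

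Now let $I,J$ be two such intervals, $\lambda$ a unit and $|\gamma_n|,|\gamma'_{n'}|\le1$. Two applications of Cauchy--Schwarz, followed by Parseval's identity modulo $M$, give
\begin{equation}\label{square}
\Big|\sum_{n\in I,\,n'\in J}\gamma_n\gamma'_{n'}\,e(\lambda\ov{nn'}/M)\Big|\le H\big(M\mathcal E(I)\mathcal E(J)\big)^{1/8}\ll p^\eps H^2P^{-2}.
\end{equation}

Extend $\beta$ by zero outside the integers $b\sim B$ prime to $p$. Apply Cauchy--Schwarz in $a$, then \eqref{vdc} with $T=\lfloor\min(B/A,P^2)\rfloor$. Since $\bar a(\bar b-\ov{b+at})\equiv t\,\ov{b(b+at)}$, we find
\[
|\mathcal C|^2\ll\frac{A^2B^2}T+AB\max_{1\le t<T}\Big|\sum_{a\sim A,\ p\nmid a}\ \sum_b\beta_b\ov{\beta_{b+at}}\,e\Big(\frac{\vartheta t\,\ov{b(b+at)}}M\Big)\Big|.
\]
Dropping the condition $p\nmid a$ changes the double sum by $O(AB/p)$. Write $b=r+tx$ and $b+at=r+tx'$ with $0\le r<t$. Cover the region $0\le x\le2B/t$, $A<x'-x\le2A$ by squares of side $H$. On a square inside the strip, \eqref{square} applies with $n=x+r\bar t$, $n'=x'+r\bar t$ and $\lambda=\vartheta\bar t$. The squares meeting the two edges of the strip contain $O(BH)$ points in all. The double sum is therefore $\ll p^\eps ABP^{-2}+BH\ll p^\eps ABP^{-2}$.
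\end{proof}

When one variable is very short, we use the oscillation of $\chi$. The next lemma adapts Burgess's method \cite{Bu}, with a supremum over linear phases as for the mixed sums of \cite{HP}.

\begin{lem}\label{lemburgess}
Let $q\ge p^2$ be odd, squarefree and prime to $p$. Let $1\le Y\le q^{1/48}$ and $L=p^{1/2}q^{11/36}Y^9$. Let $|\Psi|\le1$, and suppose that for each $n$ there is $\theta_n$ with $\Psi(n+pz)=\Psi(n)e(\theta_nz)$ for all $z\in\Z$. Then, for every interval $I$,
\[
\sum_{n\in I}\Big(\frac nq\Big)\Psi(n)\ll q^\eps\,\frac{|I|+L}Y.
\]
\end{lem}

\begin{proof}
We may assume $|I|\le L$. Put $V=\lfloor q^{1/18}\rfloor$ and $U=L/(pV)$, so that $U\ge1$ and $LU\le q$. Shift $n$ by $puv$, and average over $v\le V$ and over the $\gg Uq^{-\eps}$ integers $u\le U$ prime to $q$. The sum is then
\[
\ll\frac{q^\eps}{UV}\sum_{x\bmod q}\nu(x)W(x),\qquad W(x)=\sup_{J,\theta}\Big|\sum_{v\in J}\Big(\frac{x+v}q\Big)e(\theta v)\Big|.
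\]
Here $J$ runs over the subintervals of $[1,V]$, and $\nu(x)$ counts the pairs $(n,u)$ with $n\equiv pux\bmod q$ and $n$ in a fixed interval of length $2L$.

Clearly $\sum\nu(x)\ll LU$. For given $u,u'$, the congruence $nu'\equiv n'u\bmod q$ has $O(1+L(u,u')/\max(u,u'))$ solutions, because $LU\le q$. Hence $\sum\nu(x)^2\ll q^\eps LU$.

Convolution with a Dirichlet kernel and H\"older's inequality give
\[
W(x)^{18}\ll V\int_0^1\Big|\sum_{v\le V}\Big(\frac{x+v}q\Big)e(\theta v)\Big|^{18}d\theta .
\]
Expand the power and sum over $x$. There are $O(V^9)$ tuples $(v_1,\dots,v_{18})$ in which every value is repeated. If instead $v_i$ is not repeated, Weil's bound shows that the sum over $x$ is $\ll q^{1/2+\eps}\prod_{j\ne i}(v_i-v_j,q)$. Thus
\[
\sum_xW(x)^{18}\ll q^\eps V(qV^9+q^{1/2}V^{18})\ll q^{1/2+\eps}V^{19}.
\]
By H\"older's inequality, our sum is $\ll q^\eps L(pq^{1/2}V^2/L^2)^{1/18}\le q^\eps L/Y$.
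\end{proof}

\section{Final computations for Theorem \ref{thm1}}\label{secfinal}

Put $Z=\min\big(P,(D/P^{174})^{1/4}\big)$, so that $\sqrt D/(p^2Z)=\max(\Delta^{1/2},\Delta^{1/4})$.

\begin{prop}\label{propmain}
For $Q\mid d'$, $m\mid d^\infty$ and $m\le X^{20}$, we have
\[
(a_m,L_\chi\circ w_Q)_N=4\pi\chi(m)\delta_{Q=1}+O\Big(\frac{m\sqrt D}M\min\Big((\log X)^2,\frac{X^\eps}Z\Big)\Big).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lemH} and \eqref{weight}, the double sum in Lemma \ref{lemexact} is
\[
\ll\sum_{M\mid c}\ \sum_{(c,D)\mid b}(c,D)\frac{mD}{|b|c}\ll\frac{mD}M(\log X)^2 .
\]
This is the first bound. For the second, we may therefore assume that $p$ is large and $Z>1$. Then $D\ge P^{174}Z^4$. Write $c_1=Ma$. The same estimate shows that the terms with $p\mid a$ are smaller by a factor $p$, so we discard them.

\emph{Decomposition.} We now write $b$ for $b_1$. Fix $b_0,c_0$ and dyadic ranges $a\sim A$, $b\sim B$. By Rankin's trick, there are $O(X^\eps)$ choices. So it is enough to show that the corresponding sum $\mathcal S$ satisfies
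\begin{equation}\label{goal}
\mathcal S\ll X^\eps\frac{mD}{MZ}.
\end{equation}
Put
\[
G=|b_0|c_0,\quad\rho=\frac{dG}g,\quad\Xi=\frac{mD}{QGMAB},\quad\Omega=\max(1,\Xi),\quad w_0=\min(1,\Xi),\quad Y=\frac Z{(G\Omega)^{1/4}}.
\]
Note that $g^2\le G$ and $|\xi|\asymp\Xi$. The trivial bound for $\mathcal S$ is
\[
\mathcal S_0=gw_0AB\le\frac g{G\Omega}\cdot\frac{mD}M .
\]
If $Y\le1$, then $g/(G\Omega)\le Z^{-2}$ and \eqref{goal} holds. So assume $1<Y\le Z\le P$. We then have
\begin{equation}\label{AB}
AB\gg\frac D{p^2G\Omega}\ge P^{86}Y^4 .
\end{equation}
Since $(\rho\Omega)^{1/2}g/(G\Omega)\ll(G\Omega)^{-1/4}$, it suffices to prove that
\begin{equation}\label{goal2}
\mathcal S\ll X^\eps(\rho\Omega)^{1/2}\mathcal S_0/Y.
\end{equation}

The sum $\mathcal S$ runs over coprime $a,b$ with $p\nmid ab$, and its general term can be written in two ways:
\begin{align}
&\chi(ab)\,h_1(ab)\,e\Big(\frac{mD\,\ov{RMb}}a\Big)e\Big(\frac{mD\,\ov{Rab}}M\Big)\,w\label{form1}\\
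=\ &\chi(ab)\,h_2(ab)\,e\Big(\frac{-mD\,\ov{RMa}}b\Big)\,e(\xi)w.\label{form2}
\end{align}
Here $h_1,h_2$ have period $\rho$, are supported on the units, and are bounded by $g$. The first form is Lemma \ref{lemH}. The second comes from the reciprocity law
\[
\frac{\ov{Rb}}{Ma}+\frac{\ov{RMa}}b+\frac{\ov{Mab}}R\equiv\frac1{RMab}\pmod1,
\]
because $e(-mD\,\ov{Mab}/R)$ depends only on $ab$ modulo $QG/g$.

\emph{The case $\min(A,B)\ge Y^2$.} Expand $h_1$ or $h_2$ in Dirichlet characters modulo $\rho$. The coefficients have $\ell^1$-norm at most $g\rho^{1/2}$. View the weight, multiplied by a smooth cutoff, as a function of $\log(ab)$ and $\log(a/b)$. By \eqref{weight}, Cauchy--Schwarz and Plancherel, its Fourier transform has $L^1$-norm $\ll w_0\Omega^{1/2}$. This separates the variables. It remains to bound the resulting bilinear forms, whose coefficients are bounded by $1$, by $X^\eps AB/Y$.
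\begin{itemize}
\item If $B\le A/Y^2$, use \eqref{form2} and Proposition \ref{propK} $(a)$.
\item If $A/Y^2<B\le AY^2$, then \eqref{AB} gives $\min(A,B)\gg P^{43}Y\ge Y^{44}$. Use \eqref{form2} and Proposition \ref{propK} $(b)$ with $K=Y^8(B/A)^2\in[Y^4,Y^{12}]$. Both terms in the bracket are $O(Y^{-8})$.
\item If $B>AY^2$, use \eqref{form1} and Lemma \ref{lemvdc}. The condition $(a,b)=1$ is included in $\phi_a$.
\end{itemize}

\emph{The case $A<Y^2$.} Use \eqref{form1}. Fix $a$, and restrict $b$ to a progression $b^*+rn$ of difference $r=8a\rho\ll P^4$. Let $q$ be the largest divisor of $D$ prime to $r$. It is odd and squarefree, $D/q$ divides $r$, and $q\gg P^{170}$.

Along the progression, $\chi(b)$ is a constant times the Jacobi symbol of $n+b^*\bar r$ modulo $q$. Apart from $w$, the only other nonconstant factor is $\mathbf 1_{p\nmid b}\,e(mD\,\ov{Rab}/M)$. It satisfies the hypothesis of Lemma \ref{lemburgess}, since $\ov{b+prz}\equiv\bar b-prz\bar b^2\bmod p^2$.

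Cut $(B,2B]$ into $\lceil\Omega\rceil$ equal intervals. On each of them, $w$ has size and variation $O(w_0)$. With $L$ as in Lemma \ref{lemburgess}, we get from \eqref{AB}
\[
\frac B{r\Omega L}\gg\frac{DY^4}{p^2Z^8L}\ge\frac{D^{25/36}}{p^{5/2}Z^8Y^5}\ge P^{65/6}Z^{-92/9}\ge1 .
\]
So that lemma and partial summation save a factor $YX^{-\eps}$ on every interval. This gives $\mathcal S\ll X^\eps\mathcal S_0/Y$.

\emph{The case $B<Y^2$.} We argue in the same way with \eqref{form2}, fixing $b$ and taking $r=8b\rho$. The function $\Psi$ is now the indicator of $p\nmid a$. This completes the proof of \eqref{goal2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Start from Lemma \ref{lemnew} $(a)$. Deligne's bound and Cauchy--Schwarz show that the moment of index $m$ is $O(\tau(m)\sqrt m\,X^{5/4})$. So the terms $m>X^{20}$ contribute $O(X^{-3})$. There remain $O((\log X)^{\omega(d_+)})$ values of $m$.

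For these, apply Lemma \ref{lemnew} $(b)$ with $d'=d/\delta$. Since $\delta\mid d_+$, the sign condition in \eqref{proj} holds both for $(d'p^2,\eta)$ and for $(d'p,\eta')$. Proposition \ref{propmain} then gives the two bounds for $E$; note that $Z\le D^{1/10}$. Up to $O(X^{-3})$, the main term is
\[
4\pi\Big(1-\frac1{p-\eta_p}\Big)\sum_{\delta\mid d_+}\frac{\mu(\delta)}{2^{\omega(d/\delta)}\delta}\sum_{m\mid\delta^\infty}\frac{\chi^-(m)\chi(m)}m
=\frac{4\pi}{2^{\omega(d)}}\Big(1-\frac1{p-\eta_p}\Big)\prod_{\ell\mid d_+}\Big(1-\frac2{\ell+1}\Big).\qedhere
\]
\end{proof}

\section{Exceptional primes and proof of Corollary \ref{cor}}\label{secexc}

Until the proof of the corollary, $d$ is prime and $\chi$ is even. By Theorem \ref{thm1}, we may assume that $D$ is large in terms of $d$. We construct a nonzero integer of size $\exp(O((\log D)^2))$ which is divisible by every exceptional prime that is not too small. Finite sums over quadratic forms like the one below occur as periods in the work of Kohnen and Zagier \cite{KZ}. The passage from weight $2$ to higher weight modulo $p$ is in the spirit of Ash and Stevens \cite{AS}.

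Let $\mathcal Q$ be the set of primitive forms $F=[a,b,c]=ax^2+bxy+cy^2$ with
\[
b^2-4ac=D^2,\qquad d\mid a,\qquad b\equiv D\bmod2d .
\]
It is stable under $\Gamma_0(d)$. Each $F\in\mathcal Q$ factors as $(\alpha x+\beta y)(\gamma x+\delta y)$ with $\alpha\delta-\beta\gamma=D$, uniquely up to a common sign. As $d$ divides $\alpha\gamma$ and $\beta\gamma$, it divides $\gamma$. Hence $F=F_u\circ g$, where $F_u=[0,D,-u]$ and $g\in\Gamma_0(d)$ has bottom row $(\gamma,\delta)$. Put $\chi(F)=\chi(u)$. This is also the value of $\chi$ at every integer prime to $D$ represented by $F$.

Let $\phi$ be a function of $F$ which is polynomial in $a,b,c$, or which depends only on $F$ modulo $p$. Define
\[
\Phi[\phi]=\sum_{F\in\mathcal Q,\ ac<0}\sgn(a)\chi(F)\phi(F)+\sum_{u\ge1}\chi(u)\phi([0,D,-u])+\sum_{u\ge1}\chi(du)\phi([du,D,0]).
\]
The first sum is finite, and the other two are taken in the sense of Abel.

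If $s(k)$ is an integer sequence of period $D$ and mean zero, then $\sum_{k\ge0}s(k)T^k$ lies in $\Z[T]/(1+T+\dots+T^{D-1})$. So the Abel sum of $s(k)k^i$ lies in $D^{-i-1}\Z$. This has two consequences.
\begin{itemize}
\item[(i)] If $\phi\in\Z[a,b,c]$ has degree $j$, then $D^{j+1}\Phi[\phi]\in\Z$.
\item[(ii)] Let $\phi\in\Z[a,b,c]$, and let $\phi'$ depend on $F$ modulo $p$, with algebraic integer values. If $\phi\equiv\phi'$ modulo a prime $\mathfrak p\mid p$, then $\Phi[\phi]\equiv\Phi[\phi']\bmod\mathfrak p$. To see this, write $u=v+pk$ and take $s(k)=\chi(v+pk)$.
\end{itemize}

\begin{lem}\label{lemvanish}
Let $p\ge5$ be exceptional, and let $\psi$ be an even character modulo $p$ with $\psi^2\ne1$. Then $\Phi[\psi(F(1,t))]=0$ for every $t\in\Z$.
\end{lem}

\begin{proof}
\emph{Step 1: $L(h\otimes\chi\bar\psi,1)=0$ for every $h\in S_2(\Gamma_0(dp),\psi^2)$.} We may assume that $h$ is a newform, of level $p$ or $dp$. Then $f=h\otimes\bar\psi$ has trivial character, and its component at $p$ is a principal series $\pi(\mu,\mu^{-1})$ with $\mu$ equal to $\psi^{\pm1}$ on the units. So $f$ is a newform of level $p^2$ or $dp^2$, and its $w_{p^2}$-eigenvalue is the local root number $\mu(-1)=1$ (see \cite{Sch}). In level $p^2$, $L_\chi(f)$ vanishes because of the sign of the functional equation. In level $dp^2$, it vanishes because $p$ is exceptional.

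\emph{Step 2: a cycle which is homologous to zero.} Let $\Gamma$ be the group of $g\in\Gamma_0(d)$ congruent to $\pm\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$ modulo $p$, and $X_\Gamma$ its compact modular curve. The function $f_0(F)=\chi(F)\psi(c)$ is $\Gamma$-invariant. Let $C_F$ be the geodesic
\[
q_F(z):=a|z|^2+b\operatorname{Re}z+c=0,
\]
oriented so that $q_F>0$ on its right. Then $C_{F\circ g}=g^{-1}C_F$, and $C_{F_u}$ goes from $u/D$ to $\infty$. Consider the chain $\mathcal Z=\sum_{F\bmod\Gamma}f_0(F)C_F$ on $X_\Gamma$.

If $p\nmid c$, we can write $F=F_u\circ g$ with $g$ lower triangular modulo $p$. The class of $u$ modulo $Dp$ is then unique, and $f_0(F)=\chi\psi(u)\,\psi^2(\delta)$. Thus $\mathcal Z$ is the sum of the translates of
\[
\mathcal Z_0=\sum_{u\bmod Dp}\chi\psi(u)\,\{u/D,\infty\}
\]
under the diamond operators, weighted by $\psi^2$.

The class of the cusp $u/D$ depends only on $u$ modulo $p$, so $\mathcal Z$ has no boundary. The substitution $z\mapsto pz$ conjugates $\Gamma$ to $\Gamma_0(d)\cap\pm\Gamma_1(p)$. It shows that the integral of a holomorphic differential over $\mathcal Z$ is a multiple of one of the $L$-values of Step 1, hence zero. The reflection $z\mapsto-\bar z$ fixes $\mathcal Z$, since $\chi\psi$ is even. So antiholomorphic differentials integrate to zero as well, and $\mathcal Z=0$ in $H_1(X_\Gamma,\C)$.

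\emph{Step 3: a primitive.} The geodesics $C_F$ form a locally finite family in $\mathcal H$. Let $W$ be a locally constant function on their complement which increases by $f_0(F)$ when one crosses $C_F$ towards $q_F>0$. For $g\in\Gamma$, the constant $W(gz)-W(z)$ is, up to sign, the intersection number of a loop with $\mathcal Z$. So $W$ is $\Gamma$-invariant. Near a cusp $\kappa$, it is a periodic step function along the horocycles; let $W_\kappa$ be its mean value.

Put $F^*=[-a,b,-c]$. Then $f_0(F^*)=f_0(F)$ and $q_F(-\bar z)=-q_{F^*}(z)$. Hence $W(z)+W(-\bar z)$ has no jumps, and is constant. Moreover, every cusp $x/y$ is $\Gamma$-equivalent to $-x/y$. Indeed, its class is determined by whether $d\mid y$ and by the orbit of $(x,y)$ modulo $p$ under $\pm\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$. Therefore all the $W_\kappa$ are equal.

\emph{Step 4: conclusion.} Choose $g\in\Gamma_0(d)$ whose second column is $(1,t)$ modulo $p$. The function $W'(z)=W(g^{-1}z)$ has jumps $\chi(F)\phi(F)$, where $\phi(F)=\psi(F(1,t))$. Its mean values at $0$ and $\infty$ are equal.

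On the imaginary axis, $q_F(iy)=ay^2+c$. So $W'(i\infty)-W'(i0)$ is the first sum in $\Phi[\phi]$. The mean of a periodic step function is its value at the origin plus the Abel sum of its jumps to the right of the origin. Near $\infty$, the jumps come from the forms $[0,D,-u]$, so $W'_\infty-W'(i\infty)$ is the second sum. Near $0$, in the coordinate $-1/z$, they come from the forms $[du,D,0]$, crossed towards $q_F<0$. So $W'(i0)-W'_0$ is the third sum. Altogether, $\Phi[\phi]=W'_\infty-W'_0=0$.
\end{proof}

Since $\psi$ must be even, the lemma only gives information on polynomials of even degree. Positivity will only be available in odd degree. The congruence $b\equiv D\bmod 2d$ lets us pass from one to the other.

\begin{lem}\label{lemseed}
There is an even integer $j$ with $4\le j\ll\log D$ such that the polynomial $\Phi[F(1,t)^j]\in\Q[t]$ is nonzero.
\end{lem}

\begin{proof}
We first estimate $\Phi[a^3]$. The forms with $ac<0$ have $b=D-2dk$ with $0<k<D/d$, and $|ac|=n_k:=dk(D-dk)$. For each $k$, the two forms with $c=\pm1$ belong to $\mathcal Q$, satisfy $\chi(F)=1$, and contribute $2n_k^3$. The other forms contribute at most $2(\zeta(3)-1)n_k^3$ in absolute value. The Abel sums give $\chi(d)d^3L(-3,\chi)\ll D^4$. Hence $\Phi[a^3]\asymp D^7$. By (i), the $d$-adic valuation of $\Phi[a^3]$ is $O(\log D)$.

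Consider the odd polynomial $R_n(b)=\int_0^b(D^2-t^2)^n\,dt$, of degree $2n+1$. We have
\[
R_n(D)=\frac{4^nD^{2n+1}}{(2n+1)\binom{2n}n},\qquad R_n(D)-R_n(D-2dk)=2\cdot4^n\int_0^{dk}v^n(D-v)^n\,dv .
\]
So $R_n(b)/R_n(D)-1$ has $d$-adic valuation at least $n+1-\log(2n+1)/\log d$ on $\mathcal Q$. It is zero on the forms occurring in the Abel sums, where $b=D$. For a suitable $n\ll\log D$, it follows that $\Phi[a^3R_n(b)]/R_n(D)$ has the same valuation as $\Phi[a^3]$. In particular, $\Phi[a^3R_n(b)]\ne0$.

Finally, let $j\ge4$ be even. Since $ac=(b^2-D^2)/4$, the coefficient of $t^{j-3}$ in $(a+bt+ct^2)^j$ equals $a^3G_j(b)$, where $G_j$ is an odd polynomial. It has degree exactly $j-3$, its leading coefficient being that of $t^{j-3}$ in $(1+t/2)^{2j}$. Thus $R_n$ is a linear combination of $G_4,G_6,\dots,G_{2n+4}$, and one of the $\Phi[a^3G_j(b)]$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
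Take $j$ as in Lemma \ref{lemseed}, and put $\Theta(t)=D^{j+1}\Phi[F(1,t)^j]$. This is a nonzero polynomial in $\Z[t]$, of degree at most $2j$. The finite sum has $O(D^3)$ terms with $|a|,|b|,|c|\le D^2$, and $L(-i,\chi)\ll i!\,D^{i+1}$. So the coefficients of $\Theta$ are at most $\exp(O((\log D)^2))$ in absolute value.

Let $p>2j+1$ be exceptional, and let $\psi$ be the $j$-th power of the Teichm\"uller character at a prime $\mathfrak p\mid p$. It is even, $\psi^2\neq1$, and $\psi(x)\equiv x^j\bmod\mathfrak p$ for all $x\in\Z$. By Lemma \ref{lemvanish} and (ii), $p$ divides $\Theta(t)$ for every $t\in\Z$. As $\deg\Theta<p$, it divides all the coefficients of $\Theta$.

The primes $p\le2j+1$ contribute $O(\log D)$ to the sum, which proves the bound. The last assertion follows from Chebyshev's estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We follow the deduction in \cite[\S6]{LF}. Since $d>1$, we can choose $\eta$ with $\eta_p=1$. Theorem \ref{thm1} or Theorem \ref{thm2} then provides a newform $f$ of level $dp^2$ with $w_{p^2}f=f$ and $L_\chi(f)\ne0$. The functional equation forces $w_df=-\chi(d)f$. So $\chi(d)w_d$ acts as $-1$ on the quotient $A_f$ of $J(d,p)$, and the quadratic twist of $A_f$ is a quotient of $J(d,p,\chi)$.

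This twist is isogenous to $A_{f\otimes\chi}$. By the theorem of Kolyvagin and Logachev \cite{KL}, it has finitely many rational points. The statement for $J'(d,p,\chi)$ follows from the $w_d$-equivariant isogeny $J'(d,p)\to J(d,p)\times J_0(d)$ of Chen and de Smit--Edixhoven, recalled for squarefree $d$ in \cite[\S6]{LF}.
\end{proof}

\end{document}
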